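\documentclass[conference,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\Yh}{\hat{Y}}
\newcommand{\e}{\epsilon}
\newcommand{\ip}[1]{\langle\lambda,#1\rangle}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Prob}{P}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of the Separation of Lossy Source-Network Coding
and Channel Coding in Wireline Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When dependent sources are sent over a network of independent discrete
memoryless channels, replacing a channel by a bit pipe of the same
capacity does not change the achievable distortions. We deduce this
theorem of Jalali and Effros directly from Shannon's point-to-point
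coding theorems. In any one round of a network code, a link is a test
channel for an ordinary rate-distortion problem, so any link of the
same capacity can take its place. Doing this one round at a time
proves both inclusions by the same argument. No channel is simulated,
and no common randomness, Markov lemma or analysis of joint types is
needed. The proof extends to stationary mixing sources.
\end{abstract}

\section{Introduction}

Shannon showed that the best distortion with which a memoryless source
can be sent over a memoryless channel depends on the channel only
through its capacity~\cite{Sh48,Sh59}. Source coding and channel
coding can therefore be separated on a single link. In networks they
generally cannot~\cite{CES}, but networks of independent
point-to-point discrete memoryless channels (DMCs) are an exception.
Koetter, Effros and M\'edard~\cite{KEM} proved that, for independent
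messages, each channel in such a network is equivalent to a bit pipe
of the same capacity. Jalali and Effros~\cite{JE10,JE15} proved the
equivalence for dependent sources and lossy reconstruction. Tian,
Chen, Diggavi and Shamai~\cite{TCDS} did so independently for finite
source alphabets.

These proofs have two halves. A channel code turns a DMC into a bit
pipe. For the converse, one runs many copies of a network code and, at
every time step, codes across the copies so that the pipe imitates the
DMC. The copies are dependent after the first such step, and the main
work is to show that the imitation still succeeds at later steps.
In~\cite{JE10,JE15} this is done with empirical
coordination~\cite{CPC} and an induction on the joint type of the
link's whole history. In~\cite{TCDS} it is done with a uniform Markov
lemma. Xiang and Kim~\cite{XK} reprove the theorem of~\cite{KEM} with
a universal channel simulation lemma; see also~\cite{KK}. That lemma
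is a form of the reverse Shannon theorem~\cite{BSST}, and it uses
common randomness that must later be removed.

This paper avoids that work by means of two observations. First, the
link need not be imitated. In a given round, its effect on a weighted
sum of the end-to-end distortions is described by a distortion measure
between its input and its output. By Shannon's theorems, any link of
the same capacity does as well for that measure. Second, dependent
copies need never be analyzed. We change a single round, regard the
result as a new code, and take fresh independent copies of \emph{that}
code to change the next round. Neither observation depends on which of
the two links is the noisy one, so the two halves of the theorem
become one. The price is a very large block length, which does not
affect the achievable region.

Several ingredients are borrowed. Stacking copies of a code is due
to~\cite{KEM}, and compressing the input of a link as if it were a
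source is common to~\cite{KEM,JE10,TCDS}. The expected distortion
conditioned on a link's input and output already appears
in~\cite{JE10}, which is the closest earlier work. Using a conditional
expectation as a distortion measure is the classical reduction for
remote source coding~\cite{DT,Wit}. Our contribution is to combine
that reduction with restacking after each round, which to our
knowledge has not been done before.

Sections~\ref{sec:not} and~\ref{sec:setup} fix the notation and the
model, and Section~\ref{sec:stack} defines stacking.
Section~\ref{sec:results} proves the theorem for memoryless sources
and then extends it to sources with memory. Appendix~A derives the
form of Shannon's theorems that we use. Appendix~B shows that the
timing convention for bit pipes is immaterial.

\section{Notation}\label{sec:not}

Logarithms are to base 2, and $x^N=(x_1,\ldots,x_N)$. Inequalities
between matrices hold entrywise, and
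$\ip{\Db}=\sum_{a,b}\lambda(a,b)D(a,b)$. We write $S-X-Y$ when $S$ and
$Y$ are conditionally independent given $X$. A \emph{link} $W$ is
either a DMC with finite alphabets or a noiseless bit pipe, and $C(W)$
is its capacity.

\section{The problem setup}\label{sec:setup}

A network $\Nc$ is a directed graph on the nodes $\{1,\ldots,m\}$,
possibly with cycles, with a link on each edge. We write the output of
each use of a DMC as a function of its input and a noise variable. The
noise variables are independent of each other and of the sources.

Node $a$ observes a source $U^{(a)}_1,U^{(a)}_2,\ldots$, and the
sources are jointly stationary. Source and reconstruction alphabets
are arbitrary, and all maps are measurable. The reconstruction of
source $a$ at node $b$ is judged by a distortion measure
$d^{(a\to b)}$ with values in $[0,d_{\max}]$, where $d_{\max}<\infty$.

A code $\Phi$ of rate $L/n$ handles a block of $L$ symbols of every
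source in $n$ time steps. The steps are divided into consecutive
\emph{rounds} of lengths $k_1,\ldots,k_r$. In round $t$, each DMC is
used $k_t$ times and each pipe of capacity $C$ delivers
$\lfloor k_tC\rfloor$ bits. A node's inputs in a round are functions
of its own source block and of the outputs it received in earlier
rounds. At the end, node $b$ computes reconstructions
$\hat U^{(a\to b),L}$ from its source block and all its received
outputs. The distortion matrix $\Db_\Phi$ of the code has entries
\[
D_\Phi(a,b)=\E\frac1L\sum_{i=1}^L
d^{(a\to b)}\big(U^{(a)}_i,\hat U^{(a\to b)}_i\big).
\]

For DMCs this is the usual model. An ordinary causal code has rounds
of length one, and a code with longer rounds is an ordinary code that
postpones using some outputs. For pipes, rounds give a meaning to a
non-integer capacity, as the stacked network does in~\cite{JE10}.
Other conventions give the same regions (Appendix~B).

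The region $\Dc(\kappa,\Nc)$ consists of the matrices $\Db$ such that,
for every $\e>0$, some code of rate $\kappa$ has $\Db_\Phi\le\Db+\e$.
We take $\kappa>0$ rational, since otherwise there are no codes. (As
our results hold at every rational rate, they also hold if one asks
only that $L/n\ge\kappa-\e$.) The region is nonempty, closed, and
closed under increasing any entry. It is also convex by time sharing:
running codes of rate $\kappa$ one after another averages their
distortion matrices, in any desired rational proportions.

\section{Stacked codes}\label{sec:stack}

The $N$-fold \emph{stack} of a code $\Phi$ runs $N$ copies of $\Phi$,
called layers, on $N$ consecutive source blocks. Its round $t$ has
length $Nk_t$ and contains round $t$ of every layer. Each layer gets
$k_t$ uses of each DMC and $\lfloor k_tC\rfloor$ bits of each pipe,
which is possible because
$N\lfloor k_tC\rfloor\le\lfloor Nk_tC\rfloor$. The stack is a code for
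the same network, with the same rate and \emph{the same number of
rounds}.

\section{Replacing one link with another}\label{sec:results}

Let $\Nc$ and $\Nc'$ be identical except on one edge $e$, which
carries the link $W$ in $\Nc$ and the link $W'$ in $\Nc'$.

\subsection{Memoryless sources}

Here the vectors $(U^{(1)}_i,\ldots,U^{(m)}_i)$, $i\ge1$, are i.i.d.
Their components may be arbitrarily dependent.

\begin{theorem}\label{thm:main}
If $C(W)\le C(W')$, then $\Dc(\kappa,\Nc)\subseteq\Dc(\kappa,\Nc')$
for every $\kappa>0$. In particular, if $W$ is a DMC and $W'$ is a bit
pipe of capacity $C(W)$, then
\[
\Dc(\kappa,\Nc)=\Dc(\kappa,\Nc').
\]
\end{theorem}

The equality is Theorem~2 of~\cite{JE10}. It follows by applying the
inclusion in both directions. Since the other edges may carry either
kind of link, all the DMCs can be replaced in turn.

The only coding result we need is the direct part of Shannon's
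point-to-point source-channel theorem, in the following form
(Appendix~A).

\begin{lemma}\label{lem:shannon}
Let $(X,Y)$ take values in a finite set $\Xc\times\Yc$, let
$c:\Xc\times\Yc\to[0,d_{\max}]$, and let $k\ge1$ be an integer with
$I(X;Y)\le kC(W')$. For every $\e>0$ there are an integer $N$, an
encoder and a decoder that map i.i.d.\ copies $X_1,\ldots,X_N$ of $X$
to $\Yh_1,\ldots,\Yh_N\in\Yc$, through one round of length $Nk$ on
$W'$, so that
\[
\frac1N\sum_{\ell=1}^N\E c(X_\ell,\Yh_\ell)\le\E c(X,Y)+\e.
\]
\end{lemma}

Fix weights $\lambda(a,b)\ge0$ with sum one. The \emph{loss} of a run
of a code is the $\lambda$-weighted sum of its per-letter average
distortions. It lies in $[0,d_{\max}]$ and has mean $\ip{\Db_\Phi}$.
To pass from $\Nc$ to $\Nc'$ we use \emph{hybrid} codes, in which edge
$e$ carries $W$ in some specified rounds and $W'$ in the others. They
are stacked in the same way as other codes.

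\begin{lemma}\label{lem:round}
Let $C(W)\le C(W')$, and let $\Phi$ be a hybrid code that uses $W$ in
round $t$. For every $\e>0$ there is a hybrid code $\Psi$, with the
same rate and number of rounds, that uses $W'$ in round $t$, uses the
same link as $\Phi$ in every other round, and satisfies
$\ip{\Db_\Psi}\le\ip{\Db_\Phi}+\e$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the input and output blocks of $e$ in round $t$ of
$\Phi$. They take finitely many values, and
\[
I(X;Y)\le k_tC(W)\le k_tC(W').
\]
Let $S$ consist of the source block of all nodes and of all noise
variables except those of $e$ in round $t$. Then $X$ is a function of
$S$, and $S-X-Y$.

For each output block $y$, let $F(S,y)$ be the loss that results when
$e$ delivers $y$ in round $t$ and everything else runs according to
$\Phi$. Define
\[
c(x,y)=\E[F(S,y)\mid X=x],
\]
with $c(x,y)=0$ if $\Prob(X=x)=0$. Conditioning on $(X,\Yh)$ shows
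that
\begin{equation}\label{eq:key}
\E F(S,\Yh)=\E c(X,\Yh)\quad\text{whenever }S-X-\Yh.
\end{equation}
In particular, $\ip{\Db_\Phi}=\E c(X,Y)$.

Apply Lemma~\ref{lem:shannon} to $(X,Y)$ and $c$ with $k=k_t$. Let
$\Psi$ be the $N$-fold stack of $\Phi$ with one change. In round $t$,
the tail of $e$ encodes the layers' inputs $X_1,\ldots,X_N$ and sends
them over $W'$. The head of $e$ decodes, and gives $\Yh_\ell$ to layer
$\ell$ as that layer's output on $e$.

Let $S_\ell$ be the copy of $S$ in layer $\ell$. Since the sources are
memoryless, $S_1,\ldots,S_N$ are i.i.d., and hence so are
$X_1,\ldots,X_N$. Now $\Yh_\ell$ is a function of $X_\ell$, of
$(X_j)_{j\ne\ell}$, and of the noise of $W'$ in round $t$. The last
two are jointly independent of $S_\ell$, so $S_\ell-X_\ell-\Yh_\ell$.
The loss of layer $\ell$ is $F(S_\ell,\Yh_\ell)$. Therefore,
by~\eqref{eq:key},
\begin{align*}
\ip{\Db_\Psi}&=\frac1N\sum_{\ell=1}^N\E c(X_\ell,\Yh_\ell)\\
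&\le\E c(X,Y)+\e=\ip{\Db_\Phi}+\e.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Db$ lies in $\Dc(\kappa,\Nc)$ but not in the closed
convex set $\Dc(\kappa,\Nc')$. Then there are $\lambda\ne0$ and
$\gamma>0$ such that
\begin{equation}\label{eq:sep}
\ip{\Db'}\ge\ip{\Db}+\gamma\quad\text{for all }\Db'\in\Dc(\kappa,\Nc').
\end{equation}
The entries of $\Db'$ can be increased freely, so $\lambda\ge0$, and
we may scale $\lambda$ to have sum one. Choose a code $\Phi$ of rate
$\kappa$ for $\Nc$ with $\ip{\Db_\Phi}<\ip{\Db}+\gamma/2$, and let $r$
be its number of rounds. Apply Lemma~\ref{lem:round} with
$\e=\gamma/(2r)$ for $t=1,\ldots,r$, each time to the code produced by
the previous application. The result is a code $\Psi$ of rate $\kappa$
for $\Nc'$ with $\ip{\Db_\Psi}<\ip{\Db}+\gamma$. This
contradicts~\eqref{eq:sep}.
\end{proof}

\subsection{Sources with memory}

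Jalali and Effros~\cite{JE10} also sketch an extension to mixing
sources, by coding separated layers together. We give a proof using a
different interleaving. Call the jointly stationary sources
\emph{mixing} if $\Prob(A\cap T^{-j}B)\to\Prob(A)\Prob(B)$ as
$j\to\infty$, where $T$ is the time shift and $A,B$ are any events
determined by finitely many source symbols. For every $L$, the
consecutive length-$L$ source blocks then form a stationary ergodic
sequence. We use only this consequence.

\begin{theorem}\label{thm:mixing}
Theorem~\ref{thm:main} holds for stationary mixing sources.
\end{theorem}

\begin{proof}
Memorylessness was used only in Lemma~\ref{lem:round}, so it suffices
to reprove that lemma. Construct $\Psi$ as before; the construction
depends only on the law $\mu$ of one source block of $\Phi$. Let
$G(u_1,\ldots,u_N)$ be the loss of $\Psi$, averaged over the noise,
when layer $\ell$ is given the source block $u_\ell$. The earlier
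proof shows that
\begin{equation}\label{eq:iid}
\int G\,d\mu^{N}\le\ip{\Db_\Phi}+\e.
\end{equation}
Let $K(y^N|x^N)$ be the law of the decoder's output given the
encoder's input. For a run of $\Phi$ on the source block $u$, let
$p(u,x)$ be the probability that $X=x$, and let $g(u,x,y)$ be the mean
of $1_{\{X=x\}}F(S,y)$. Then $G(u_1,\ldots,u_N)$ equals
\[
\frac1N\sum_{\ell,\,x^N,\,y^N}K(y^N|x^N)\,g(u_\ell,x_\ell,y_\ell)
\prod_{j\ne\ell}p(u_j,x_j).
\]
Thus $G$ is a finite sum of products $h_1(u_1)\cdots h_N(u_N)$ of
bounded functions.

Cut $NM$ consecutive source blocks into $N$ segments of $M$ blocks,
and let $B_{\ell,i}$, $i\in\mathbb Z_M$, be the blocks of segment
$\ell$. For $s\in\mathbb Z_M^N$, let $\Psi_s$ be the $M$-fold stack of
$\Psi$ in which copy $i$ is run on
$(B_{1,i+s_1},\ldots,B_{N,i+s_N})$. Every block is used exactly once,
so $\Psi_s$ has the required rate, number of rounds and links. The
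average of $\ip{\Db_{\Psi_s}}$ over all $s$ is
\[
A_M=\E\frac1{M^N}\sum_{i_1,\ldots,i_N}G(B_{1,i_1},\ldots,B_{N,i_N}).
\]
A product term of $G$ contributes
$\E\prod_{\ell}\big(\frac1M\sum_ih_\ell(B_{\ell,i})\big)$ to $A_M$. By
stationarity and the ergodic theorem, each of these $N$ bounded
factors converges in probability to $\int h_\ell\,d\mu$ as
$M\to\infty$. Hence $A_M\to\int G\,d\mu^N$. By~\eqref{eq:iid}, some
$M$ and $s$ give $\ip{\Db_{\Psi_s}}\le\ip{\Db_\Phi}+2\e$, and $\e$ was
arbitrary.
\end{proof}

\section*{Appendix A: Proof of Lemma~\ref{lem:shannon}}

We use the direct parts of two theorems of Shannon; see
also~\cite[Theorems 10.2.1 and 7.7.1]{CT}. Let $\delta>0$.

\emph{Rate-distortion theorem}~\cite{Sh59}. Let $(X,Y')$ take values
in $\Xc\times\Yc$, and let $R>I(X;Y')$. For all large $N$ there is a
map $\Xc^N\to\Yc^N$ with at most $2^{NR}$ values whose expected
average distortion, under $c$ and on i.i.d.\ copies of $X$, is at most
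$\E c(X,Y')+\delta$.

\emph{Channel coding theorem}~\cite{Sh48}. Let $0<R'<C(W')$. For all
large $n$, any one of $\lfloor2^{nR'}\rfloor$ messages can be sent in
$n$ uses of $W'$ with maximal error probability at most $\delta$. For
a pipe this is trivial.

Let $y_0$ minimize $\E c(X,y)$ over $y\in\Yc$. If $I(X;Y)=0$, then
$\E c(X,y_0)\le\E c(X,Y)$, and the decoder can always output $y_0$.
Otherwise take $\delta\in(0,1)$, and toss an independent coin to set
$Y'=y_0$ with probability $\delta$ and $Y'=Y$ otherwise. Then
$\E c(X,Y')\le\E c(X,Y)+\delta d_{\max}$. Since mutual information is
convex in the channel,
\[
I(X;Y')\le(1-\delta)I(X;Y)<kC(W').
\]
Choose $R$ strictly between $I(X;Y')$ and $kC(W')$. Compress $X^N$ by
the first theorem, and send the index by the second, with $n=Nk$ and
$R'=R/k$. For large $N$ the expected average distortion is at most
$\E c(X,Y)+\delta+2\delta d_{\max}$. Taking $\delta$ small proves the
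lemma.\hfill$\square$

\section*{Appendix B: The timing of bit pipes}

In~\cite{JE15} a pipe delivers $\lfloor nC\rfloor$ bits in $n$ steps,
and it is remarked that their timing does not matter. For completeness
we check this against our definition. Consider ordinary causal codes
under two conventions. Under the \emph{steady} one, a pipe delivers
$\lfloor\tau C\rfloor-\lfloor(\tau-1)C\rfloor$ bits at step $\tau$.
Under the \emph{free} one, the code may prescribe any schedule for
each pipe with at most $\lfloor nC\rfloor$ bits in total.

A code in rounds can be run as a steady code, because any $k$
consecutive steps deliver at least $\lfloor kC\rfloor$ bits. A steady
code is a free code. Finally, given a free code with parameters
$(L,n)$, run $J$ copies of it in $J+n-1$ rounds of length $n$, with
copy $j$ performing its step $\tau$ in round $j+\tau-1$. In any round,
each step $\tau$ is performed by at most one copy. So a round needs at
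most $n$ uses of each DMC and at most $\lfloor nC\rfloor$ bits of each
pipe. Append $n-1$ source blocks that are reconstructed as constants.
This gives a code in rounds of rate exactly $L/n$. Its distortions
exceed those of the free code by at most $(n-1)d_{\max}/(J+n-1)$,
which vanishes as $J\to\infty$. The three conventions therefore define
the same region.

\end{document}
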